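\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{obs}[thm]{Observation}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\F}{\mathbf{F}_k}
\newcommand{\G}{\Gamma}
\newcommand{\ff}{\le^{*}}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\crit}{Crit}

\title{A Short Proof that Measure Preserving Words are Primitive}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Puder and Parzanchevski showed that a finitely generated subgroup $H$ of a free
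group is measure preserving only if it is a free factor. They deduced this from
a sharp estimate for the expected number of points fixed by $H$ in a random
action on $n$ points. We give a short, self-contained proof of the full
estimate. The main observation is that, for a random action of a subgroup
$J\ge H$, the probability that $H$ fixes a given point is a power series in
$1/n$ whose $m$-th coefficient is a linear combination of conditions
``$K\le J$'' with $K$ of rank at most $m$. This is seen by multiplying out one
product. Beyond spanning trees, the only fact about free groups that we use is
that a generating set of minimal size is a basis.
\end{abstract}

\section{Introduction}

This paper gives a short proof of the characterization of primitive words by
their values in finite groups. Let $\F$ be the free group with basis
$X=\{x_1,\dots,x_k\}$. A word $w\in\F$ is \emph{primitive} if it is a member of
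some basis. It is \emph{measure preserving} if $\alpha(w)$ is uniformly
distributed in $G$ whenever $G$ is a finite group and $\alpha\in\Hom(\F,G)$ is
uniformly random. The theorems and the corollary in this introduction are all
due to Puder and Parzanchevski \cite{PP15}.

\begin{thm}\label{thm:word}
Every measure preserving word is primitive.
\end{thm}

Both notions extend to a finitely generated (f.g.) subgroup $H$. We write
$H\ff J$, and call $H$ a \emph{free factor} of $J$, if a basis of $H$ extends to
a basis of $J$. We call $H\le\F$ \emph{measure preserving} if, for $G$ and
$\alpha$ as above, $\alpha|_H$ is always uniformly distributed in $\Hom(H,G)$. A
uniformly random homomorphism sends the elements of any basis to independent
uniform elements, so free factors are measure preserving.

\begin{thm}\label{thm:subgroup}
Every f.g.\ measure preserving subgroup of $\F$ is a free factor.
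\end{thm}

These are consequences of a quantitative result about the symmetric groups,
which involves the following invariant from \cite{Pud14}.

\begin{defn}
Let $H\le\F$ be f.g.\ and not a free factor. Among the subgroups
$H\le K\le\F$ of which $H$ is not a free factor, those of least rank are called
\emph{$H$-critical}. They form the set $\crit(H)$, and their common rank is the
\emph{primitivity rank} $\pi(H)$. For a non-primitive word $w$, one defines
$\crit(w)$ and $\pi(w)$ in the same way from the subgroups which contain $w$ as
a non-primitive element.
\end{defn}

Let $\Phi_H(n)$ be the expected number of points of $\{1,\dots,n\}$ fixed by all
of $\alpha(H)$, where $\alpha\in\Hom(\F,S_n)$ is uniformly random. If $H\ff\F$
then $\Phi_H(n)=n^{1-\rk H}$. The main result of \cite{PP15}, Theorem~1.8 there,
treats all other subgroups.

\begin{thm}\label{thm:main}
Let $H\le\F$ be f.g.\ and not a free factor. Then $\crit(H)$ is finite and, as
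$n\to\infty$,
\[
\Phi_H(n)=\frac{1}{n^{\rk H-1}}+\frac{|\crit(H)|}{n^{\pi(H)-1}}
+O\!\left(\frac{1}{n^{\pi(H)}}\right).
\]
In particular, if $w$ is not primitive, the expected number of fixed points of
$\alpha(w)$ is $1+|\crit(w)|\,n^{1-\pi(w)}+O(n^{-\pi(w)})$.
\end{thm}

For $w\ne1$ the last assertion is the case $H=\langle w\rangle$. For $w=1$ we
have $\pi(w)=0$ and $|\crit(w)|=1$, and it holds trivially.

\begin{cor}\label{cor:equiv}
For a f.g.\ subgroup $H\le\F$, the following are equivalent:
\begin{enumerate}
\item $H$ is a free factor;
\item $H$ is measure preserving;
\item $\alpha|_H$ is uniform in $\Hom(H,S_n)$ for all $n$;
\item $\Phi_H(n)=n^{1-\rk H}$ for all $n$;
\item $\Phi_H(n)\le n^{1-\rk H}$ for infinitely many $n$.
\end{enumerate}
\end{cor}

Each condition plainly implies the next one. If (1) fails then $\crit(H)$ is
non-empty, so Theorem~\ref{thm:main} gives $\Phi_H(n)>n^{1-\rk H}$ for all large
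$n$, and (5) fails. The corollary contains Theorem~\ref{thm:subgroup}. It also
contains Theorem~\ref{thm:word}, since the trivial word is not measure
preserving. Our task is therefore to prove Theorem~\ref{thm:main}.

\medskip

Counting the fixed points of a word by means of finite labeled graphs goes back
to Nica \cite{Nic94}, and was developed in \cite{LP10,Pud14}. The difficulty is
that many graphs contribute terms larger than $n^{1-\pi(H)}$, and one has to show
that these cancel. In \cite{PP15} this is achieved with three M\"obius
inversions on a poset of core graphs, the theory of algebraic extensions, a
distance function on core graphs, and an expansion in Stirling numbers indexed
by tuples of permutations. Hanany and Puder \cite{HP23} extend the same scheme
to disconnected graphs, and Shomroni \cite{Sho25} builds on it for wreath
products.

The qualitative statement has two other proofs, both set in the profinite
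completion. Wilton's \cite{Wil18} rests on his construction of surface
subgroups. That of Garrido and Jaikin-Zapirain \cite{GJ23}, which also covers
virtually free groups, rests on flatness of completed group algebras and on the
theory of Dicks and Dunwoody. Neither gives Theorem~\ref{thm:main}.

The closest work to ours is \cite{PP15} itself, and we take three ideas from it:
letting the ambient group vary, computing with random coverings, and using the
fact that a free extension of $H$ does not change the answer. What is new is the
way in which the dependence on the ambient group is expressed. It makes the four
tools listed above unnecessary. No result of \cite{PP15} is assumed.

\section{Overview of the proof}

Fix a f.g.\ subgroup $H\le\F$ of rank $r$. For a f.g.\ subgroup $J$ with
$H\le J\le\F$, put
\[
P_J(n)=\Pr\bigl(\alpha(H)\text{ fixes }1\bigr),\qquad
\alpha\in\Hom(J,S_n)\text{ uniformly random}.
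\]
By symmetry $\Phi_H(n)=nP_{\F}(n)$. By extending a basis of $H$ we see that
\begin{equation}\label{eq:free}
P_J(n)=n^{-r}\qquad\text{whenever }H\ff J.
\end{equation}
We write $[\,\cdot\,]$ for the indicator of a statement. The proof has three
steps.

\begin{itemize}
\item (Lemma~\ref{lem:formula}) We compute $P_J$ by placing the vertices and
edges of a graph one at a time. In the resulting formula $J$ appears only
through indicators $[s\in J]$, and each of them comes with a factor $1/n$.
\item (Proposition~\ref{prop:expansion}) A product of $m$ such indicators equals
$[K\le J]$ for a subgroup $K$ of rank at most $m$. Multiplying out therefore
gives
\[
P_J=\sum_K c_K\,[K\le J],\qquad c_K=O(n^{-\rk K}),
\]
where $c_K$ does not depend on $J$. For critical $K$, just one term has order
$n^{-\rk K}$.
\item (Section~\ref{sec:proof}) Comparison with \eqref{eq:free} shows that
$c_K=0$ when $H$ is a proper free factor of $K$. Then we set $J=\F$.
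\end{itemize}

Section~\ref{sec:graphs} collects the elementary facts we need about graphs and
free factors. The first step is carried out in Section~\ref{sec:coverings}, and
the other two in Section~\ref{sec:proof}. Section~\ref{sec:profinite} recalls the
profinite consequences.

\section{Labeled graphs and free factors}\label{sec:graphs}

An \emph{$X$-graph} is a directed graph with a basepoint $o$ and with edges
labeled by $X$, in which distinct edges with the same label have distinct
origins and distinct termini. A path spells a word, where an $x$-edge crossed
backwards is read as $x^{-1}$. At most one path from a given vertex spells a
given word. Morphisms and embeddings of $X$-graphs preserve basepoints,
directions and labels.

Let $\G$ be a connected $X$-graph. The closed paths at $o$ spell a subgroup
$M_\G\le\F$. Non-backtracking paths spell reduced words, so $M_\G$ is a faithful
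copy of the fundamental group of $\G$. For each vertex $v$ we fix an element
$g_v\in\F$ spelled by a path from $o$ to $v$, with $g_o=1$.

A right $\F$-set with a basepoint defines an $X$-graph, its \emph{Schreier
graph}, with an $x$-edge from $p$ to $px$ for every point $p$ and every
$x\in X$. We write $\Omega_J$ for the Schreier graph of the cosets $Jg$, based at
$J$. Thus $M_{\Omega_J}=J$. The next two claims are classical; see \cite{Sta83}.

\begin{claim}\label{cla:graphs}
Let $\G$ be a connected $X$-graph.
\begin{enumerate}
\item If $\G$ is finite, then $\rk M_\G=|E(\G)|-|V(\G)|+1$.
\item If $\Delta\subseteq\G$ is a connected subgraph containing $o$, then
$M_\Delta\ff M_\G$.
\item If $M_\G\le J$, then $v\mapsto Jg_v$ defines a morphism $\G\to\Omega_J$.
For $J=M_\G$ it is an embedding.
\end{enumerate}
\end{claim}

\begin{proof}
A spanning tree of $\G$ determines a basis of $M_\G$, with one element for each
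edge outside the tree. This gives (1). It also gives (2), because a spanning
tree of $\Delta$ extends to one of $\G$.

For (3), an $x$-edge from $u$ to $v$ satisfies $g_uxg_v^{-1}\in M_\G$, so
$Jg_ux=Jg_v$. If $M_\G g_u=M_\G g_v$, then some paths from $o$ to $u$ and from
$o$ to $v$ spell the same element of $\F$. After backtracks are removed they
spell the same reduced word, so $u=v$.
\end{proof}

\begin{claim}\label{cla:factors}
Let $M\le K\le\F$ be f.g.\ subgroups.
\begin{enumerate}
\item If $K=\langle M,s_1,\dots,s_d\rangle$, then $\rk K\le\rk M+d$, and equality
implies $M\ff K$.
\item If $M\ff K$ and $M\le L\le K$, then $M\ff L$.
\end{enumerate}
\end{claim}

\begin{proof}
A generating set of a free group of finite rank $m$ has at least $m$ elements,
and it is a basis if it has exactly $m$ \cite[Proposition~I.2.7]{LS77}. Applying
this to a basis of $M$ together with $s_1,\dots,s_d$ gives (1).

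For (2), extend a basis $Y_0$ of $M$ to a basis $Y$ of $K$, and consider the
Schreier graph of $L$ in $K$ with respect to $Y$. The elements of $Y_0$ label
loops at the basepoint, and these loops form a subgraph with group $M$. Now use
Claim~\ref{cla:graphs}(2).
\end{proof}

Fix a basis $h_1,\dots,h_r$ of $H$, written as reduced words of total length
$\ell$. An \emph{$H$-graph} is an $X$-graph which consists of $o$ and of closed
paths at $o$ spelling $h_1,\dots,h_r$. Such a graph $\G$ is connected, has at
most $\ell$ edges, and satisfies $H\le M_\G$. Let $\cG$ be the finite set of
$H$-graphs up to isomorphism. An embedding of an $H$-graph into a Schreier graph
must send these closed paths to the paths which spell $h_1,\dots,h_r$ from the
basepoint. Hence:

\begin{obs}\label{obs:unique}
Let $\Omega$ be a Schreier graph. If $H$ fixes its basepoint, then exactly one
$\G\in\cG$ embeds in $\Omega$, and it does so in exactly one way. Otherwise none
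does.
\end{obs}

\begin{lem}\label{lem:critical}
Let $K$ be $H$-critical.
\begin{enumerate}
\item If $H\le M\ff K$, then $M=K$.
\item Exactly one $\G\in\cG$ has $M_\G=K$. In particular, $\crit(H)$ is finite.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $M\ne K$ then $\rk M<\rk K=\pi(H)$. Hence $H\ff M\ff K$, which is
impossible for a critical $K$.

(2) The $H$-graph $\G$ inside $\Omega_K$ has $H\le M_\G\ff K$ by
Claim~\ref{cla:graphs}(2), so $M_\G=K$ by (1). Every $H$-graph with group $K$
embeds in $\Omega_K$ by Claim~\ref{cla:graphs}(3), and so is isomorphic to $\G$.
\end{proof}

\section{Random coverings of Schreier graphs}\label{sec:coverings}

Let $J\ge H$ be f.g. Attach independent uniform permutations
$\sigma_{Jg,x}\in S_n$, acting on the right, to the edges of $\Omega_J$. Let
$\F$ act on the pairs $(Jg,i)$, where $1\le i\le n$, by
\[
(Jg,i)\,x=(Jgx,\;i\,\sigma_{Jg,x})\qquad(x\in X).
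\]
Denote the Schreier graph of this action, based at $(J,1)$, by
$\widehat\Omega_J$. It is a random $n$-sheeted covering of $\Omega_J$ in the
model of \cite{AL02}.

The action of $J$ on the points $(J,i)$ is a homomorphism $\alpha\colon J\to S_n$,
and $\alpha$ is uniformly distributed. Indeed, choose a spanning tree of
$\Omega_J$ and condition on the permutations of its edges. The basis element of
$J$ which belongs to an edge $e$ outside the tree is sent to
$\tau_e\sigma_e\tau'_e$, where $\tau_e$ and $\tau'_e$ are determined by the
conditioning. These images are independent and uniform. Thus $P_J(n)$ is the
probability that $H$ fixes the basepoint of $\widehat\Omega_J$, and
Observation~\ref{obs:unique} gives
\begin{equation}\label{eq:embeddings}
P_J(n)=\sum_{\G\in\cG}\mathbb{E}\bigl(\text{number of embeddings }
\G\hookrightarrow\widehat\Omega_J\bigr).
\end{equation}

For each $\G\in\cG$, fix an order on the vertices with $o$ first, and an order on
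the edges. For an edge $e$ with origin $u$, put $g_e=g_u$. None of these choices
involves $J$. Define
\begin{equation}\label{eq:ab}
a_v(J)=\sum_{u<v}\,[\,g_ug_v^{-1}\in J\,],\qquad
b_e(J)=\sum_{\substack{f<e\\ f\text{ has the label of }e}}[\,g_fg_e^{-1}\in J\,].
\end{equation}
Each of these sums has at most $\ell$ summands. The following lemma is the count
of \cite[Lemma~6.4]{PP15}, with its falling factorials replaced by one factor for
each vertex and each edge of $\G$.

\begin{lem}\label{lem:formula}
For every f.g.\ $J\ge H$ and every $n>\ell$,
\begin{equation}\label{eq:formula}
P_J(n)=\sum_{\G\in\cG}\frac{[\,M_\G\le J\,]}{n^{\rk M_\G}}
\prod_{o\ne v\in V(\G)}\left(1-\frac{a_v(J)}{n}\right)
\prod_{e\in E(\G)}\left(1-\frac{b_e(J)}{n}\right)^{-1}.
\end{equation}
\end{lem}

\begin{proof}
Fix $\G\in\cG$. An embedding $\G\hookrightarrow\widehat\Omega_J$ projects to a
morphism $\G\to\Omega_J$, so there is none unless $M_\G\le J$. Assume that
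$M_\G\le J$. An embedding must send each vertex $v$ to a point $(Jg_v,i_v)$, with
$i_o=1$. Choose the numbers $i_v$ in order. When $v\ne o$ is reached, exactly
$a_v(J)$ of the points over $Jg_v$ are already taken. So there are
$\prod_{v\ne o}(n-a_v(J))$ injective choices.

Fix one of them. By Claim~\ref{cla:graphs}(3), it extends over an $x$-edge $e$
from $u$ to $v$ if and only if
\[
i_u\,\sigma_{Jg_u,x}=i_v.
\]
Exactly $b_e(J)$ earlier edges impose a condition on this same permutation.
Together with $e$, they have distinct origins and distinct termini, and the map
on vertices is injective. So these conditions prescribe distinct values at
distinct points. Given the conditions of all earlier edges, that of $e$
therefore holds with probability $1/(n-b_e(J))$.

The expected number of embeddings is thus
$\prod_{v\ne o}(n-a_v(J))\big/\prod_e(n-b_e(J))$. Take a factor $n$ out of each
term of both products, and use Claim~\ref{cla:graphs}(1) and
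\eqref{eq:embeddings}.
\end{proof}

For example, let $H=\langle x_1x_2\rangle$ and $\epsilon=[\,x_1\in J\,]$. There
are two $H$-graphs, a $2$-cycle and a wedge of two loops, and \eqref{eq:formula}
reads $P_J=\frac1n\left(1-\frac{\epsilon}{n}\right)+\frac{\epsilon}{n^2}$. The
terms with $\epsilon$ cancel, as they must by \eqref{eq:free}. For
$H=\langle x_1^2\rangle$ we get $P_J=\frac1n+\frac{\epsilon}{n}$ instead, and the
second term records the critical subgroup $\langle x_1\rangle$.

\section{The proof of Theorem \ref{thm:main}}\label{sec:proof}

The theorem follows quickly from the next proposition, which is proved in
Section~\ref{sub:expansion}.

\begin{prop}\label{prop:expansion}
To each f.g.\ subgroup $K$ with $H\le K\le\F$ one can attach a function $c_K(n)$
of $n>\ell$, identically zero for all but finitely many $K$, so that:
\begin{enumerate}
\item $P_J=\sum_{K:\,H\le K\le J}c_K$ for every f.g.\ $J\ge H$;
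\item $c_K(n)=O(n^{-\rk K})$;
\item if $K$ is $H$-critical, then $c_K(n)=n^{-\rk K}+O(n^{-\rk K-1})$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (1) with $J=H$ gives $c_H=n^{-r}$. We claim that $c_K\equiv0$ whenever
$H\ff K$ and $K\ne H$. If not, choose a counterexample $K$ which is minimal under
inclusion. By Claim~\ref{cla:factors}(2), $H$ is a free factor of every $L$ with
$H\lneq L\lneq K$, so $c_L\equiv0$ for all such $L$. Now \eqref{eq:free} and
part (1) give
\[
n^{-r}=P_K=c_H+c_K=n^{-r}+c_K,
\]
a contradiction.

Taking $J=\F$, we conclude that
\[
P_{\F}(n)=n^{-r}+\sum_{K:\ H\text{ is not a free factor of }K}c_K(n).
\]
Every $K$ in this sum is either critical or of rank at least $\pi(H)+1$. By
parts (2) and (3), the sum equals $|\crit(H)|\,n^{-\pi(H)}+O(n^{-\pi(H)-1})$. It
remains to multiply by $n$.
\end{proof}

\subsection{The expansion of $P_J$}\label{sub:expansion}

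\begin{proof}[Proof of Proposition \ref{prop:expansion}]
In \eqref{eq:formula}, replace each $(1-b_e/n)^{-1}$ by $\sum_{j\ge0}(b_e/n)^j$,
substitute the sums \eqref{eq:ab}, and multiply out, treating the indicators as
formal symbols. Every resulting term has the form
\begin{equation}\label{eq:term}
\pm\frac{[\,M_\G\le J\,]\,[\,s_1\in J\,]\cdots[\,s_d\in J\,]}{n^{\rk M_\G+d}}
=\pm\frac{[\,K\le J\,]}{n^{\rk M_\G+d}},
\qquad K=\langle M_\G,s_1,\dots,s_d\rangle,
\end{equation}
where $\G\in\cG$, $d\ge0$, and the $s_i$ are among the finitely many elements
which appear in \eqref{eq:ab}. The list of terms does not depend on $J$. Each
$\G$ yields exactly one term with $d=0$, and its sign is $+$. For $n>\ell$ the
expansion converges absolutely even with all indicators set to $1$, because the
sums in \eqref{eq:ab} have at most $\ell$ summands.

Let $c_K(n)$ be the sum of the coefficients $\pm n^{-(\rk M_\G+d)}$ of those terms
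\eqref{eq:term} whose subgroup is $K$. It is a convergent power series in $1/n$.
Only finitely many subgroups $K$ occur, and they are all f.g.\ and contain $H$.
This proves (1). By Claim~\ref{cla:factors}(1), each term with subgroup $K$ has
$\rk M_\G+d\ge\rk K$, which proves (2).

Finally, let $K$ be critical, and consider a term with subgroup $K$ and with
$\rk M_\G+d=\rk K$. Then $H\le M_\G\ff K$ by Claim~\ref{cla:factors}(1). So
$M_\G=K$ by Lemma~\ref{lem:critical}(1), and $d=0$. By
Lemma~\ref{lem:critical}(2) there is exactly one such term. Its coefficient is
$+n^{-\rk K}$, which proves (3).
\end{proof}

For comparison, $nc_K$ plays the role of the right M\"obius derivation $R_{H,K}$
of \cite{PP15}, and the vanishing shown in the proof of Theorem~\ref{thm:main}
corresponds to a special case of Proposition~5.1 there. In that paper $R$ is
defined by inversion, and is then estimated through the two other derivations.
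Here both its independence of $J$ and its size are read off from \eqref{eq:term}.

\section{Primitive words in the profinite topology}\label{sec:profinite}

For completeness we recall how the profinite results of \cite{PP15} follow. The
deductions are theirs.

\begin{cor}
The primitive words form a closed subset of $\F$ in the profinite topology. A
word which belongs to a basis of the profinite completion $\widehat{\mathbf F}_k$
is primitive in $\F$.
\end{cor}

\begin{proof}
Let $w$ be non-primitive. By Theorem~\ref{thm:word}, there is a finite group $G$
in which $\alpha(w)$ is not uniform. The intersection $N$ of the kernels of all
homomorphisms $\F\to G$ has finite index. Every word in $wN$ has the same values
in $G$ as $w$, so $wN$ contains no primitive word. This is the first assertion.

Homomorphisms from $\F$ to a finite group $G$ correspond bijectively to
continuous homomorphisms $\widehat{\mathbf F}_k\to G$, and hence to functions
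from any basis of $\widehat{\mathbf F}_k$ to $G$. A word in such a basis is
therefore measure preserving, and Theorem~\ref{thm:word} applies.
\end{proof}

\section{Open questions}

We close with two questions which the argument above does not answer.
\begin{itemize}
\item Must two words which induce the same distribution on every finite group
lie in the same $\mathrm{Aut}(\F)$-orbit? This is asked in \cite{AV11,PP15}; see
\cite{JSZ26} for recent progress.
\item The proof works because each condition $[s\in J]$ in \eqref{eq:formula}
costs a factor $1/n$. For which other families of groups is there a formula with
this property?
\end{itemize}

\end{document}
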